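\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsfonts,amssymb,amsmath}

\def\E{\mathbb E}
\def\P{\mathbb P}
\def\Z{\mathbb Z}
\def\Q{{\mathbb Q}_2}
\def\I{\mathcal I}
\def\K{\mathcal K}
\def\HH{{\bf H}}
\def\den{\operatorname{den}}
\def\eps{\varepsilon}
\def\und{\underline}

\begin{document}
\title{An Elementary Analysis of the Continued Logarithm Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Gosper's Continued Logarithm ({\em CL}) algorithm finds a gcd with shifts and subtractions. In 2018, Rotondo, Vall\'ee and Viola gave the asymptotic mean values of its main parameters. Their argument applies a Tauberian theorem to Dirichlet series, and rests on the spectral theory of a transfer operator with one real and one dyadic variable. We prove their theorem without Dirichlet series, spectral gap, perturbation theory or Tauberian theorem. A count of integer matrices modulo powers of 2 shows that the dyadic variable stays well spread, and this lets us follow rational inputs directly. The proof also shows that each cost is concentrated around its mean.
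\end{abstract}

\section{Introduction}

Continued logarithms were proposed by Gosper \cite{gosper} as continued fractions suited to binary arithmetic: all their quotients are powers of two. Expanding a rational $p/q<1$ in this way amounts to running a gcd algorithm. Shallit \cite{shallit} bounded its number of steps $K$ and its total number of shifts $S$,
\begin{equation}\label{worst}
K\le 2\log_2q+2,\qquad S\le(2\log_2q+2)\log_2q,
\end{equation}
and asked about the average case. Rotondo, Vall\'ee and Viola answer in \cite[Theorem 1]{RVV}. For the uniform probability on the set $\Omega_N$ of coprime pairs with $0<p<q\le N$,
$$\E_N[K]\sim\frac2H\log N,\qquad \E_N[S]\sim\frac{\log(3/2)}{\log(4/3)}\,\E_N[K],$$
and four other costs obey similar estimates. Here $H=A-B$, where $A$ is the entropy of the underlying interval map and $B$ is a dyadic constant.

\smallskip
They add a dyadic coordinate to the interval map, and express Dirichlet series through a family of transfer operators with complex parameters. They then need analyticity of this family, a simple dominant eigenvalue with a spectral gap, a spectral bound on the line $\Re s=1$, and Delange's Tauberian theorem. The operator properties are their Propositions 3--5, whose proofs are omitted in \cite{RVV}.\footnote{The algorithm is also treated in Rotondo's 2018 doctoral thesis, which we have not been able to consult.}

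\smallskip
We replace all of this by one regularity estimate (Proposition \ref{reg}): along the evolution of the two-coordinate system, the density is uniformly close to a function of the first few dyadic digits. It comes from counting pairs of branches that are congruent modulo a power of~2. Such functions are well sampled by fractions, so that an induction on the number of steps carries the behaviour of the system over to the algorithm.

Besides \eqref{worst} and Chan's ergodicity theorem \cite{chan}, we use only textbook facts: the theorems of Birkhoff, Kingman and Riesz--Thorin, Schur's orthogonality relations, the divisor bound, and $|\Omega_N|\asymp N^2$. No result of \cite{RVV} is assumed.

\smallskip
We obtain all six estimates of \cite[Theorem 1]{RVV}, with the same constants. These are described there through an entropy and a dominant eigenvalue. We recover both descriptions, defining the entropy as Rokhlin's integral and the eigenvalue as a growth rate; the end of Section 4 explains why these definitions are needed. The closed form for $H$ displayed in \cite{RVV} depends on a conjecture made there, which is not part of the theorem and which we do not prove.

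\smallskip
Several ideas are borrowed. The extended system and the identities for the costs come from \cite{RVV}. Playing a count in congruence subgroups against the dimension of a representation is the method of Sarnak and Xue \cite{SX}, applied to thin groups by Gamburd \cite{Ga}. Deducing regularity from the contraction of high frequencies follows Bourgain \cite{Bo}; see also \cite{BQ,Le}. The passage from fine-scale regularity to arithmetic orbits is in the spirit of Tao's work on the Collatz map \cite{Tao}.

\paragraph{\bf\em Plan of the paper and notation.}
Section 2 treats the real system and defines the constants. Section 3 adds the dyadic coordinate and proves the regularity estimate. Section 4 returns to rational inputs and proves Theorem \ref{main}.

We write $X\ll Y$ for $X=O(Y)$, and $\eta$ denotes a positive constant that may change from line to line. Both $\eta$ and the constants in $\ll$ may depend on the small parameters $\eps,\theta$. The integral of $f$ for a measure $\mu$ is $\mu[f]$. The reduced denominator of a rational $x$ is $\den x$, and $\|M\|$ is the largest absolute value of an entry of a real matrix. The dyadic norm $|\cdot|_2$ of a vector or matrix is the largest dyadic norm of an entry; {\em primitive} means of dyadic norm 1. We put $\P:=\Q\cup\{\infty\}$.

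\section{The {\em CL} algorithm and the real system.}

This section describes the algorithm and its costs, introduces three constants $A,B,D$, and proves the inequality $3B<A$ on which Section 3 depends.

\paragraph{\bf\em The algorithm and its map.}
One step replaces $(p,q)$ by $(q-2^ap,2^ap)$, where the {\em digit} $a\ge0$ is maximal with $2^ap\le q$. The algorithm stops when the first entry is 0. On ratios, a step is the map $T(x)=2^{-a}/x-1$ for $2^{-a-1}<x\le2^{-a}$, which never increases the denominator. Its inverse branches on $\I=[0,1]$ and their matrices are
$$h_a(x)=\frac{2^{-a}}{1+x},\qquad M_a=\begin{pmatrix}0&1\\2^a&2^a\end{pmatrix}.$$
For a word $w=(a_1,\dots,a_n)$ of length $|w|=n$, let
$$h_w=h_{a_1}\circ\dots\circ h_{a_n},\quad M_w=M_{a_1}\cdots M_{a_n},\quad I_w=h_w(\I),\quad s(w)=\textstyle\sum a_i.$$
The intervals $I_w$ with $|w|=n$ tile $\I$. We write $W_n$ for the word of the first $n$ digits of $x$. The symbols $\Pr$ and $\E$ refer to a uniform real $x\in\I$.

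\paragraph{\bf\em Main costs.}
An input is $p/q=h_w(0)$, where $w$ is its full word, $K=|w|$ and $S=s(w)$. Put $(P,Q)^T=M_w(0,1)^T$. Then $g=\gcd(P,Q)$ divides $|\det M_w|=2^S$, and $Q=gq$. Besides $K$, the costs of \cite{RVV} are the following.\footnote{In \cite{RVV} the last digit $a\ge1$ is split into $a-1,0$. This changes $K$ and $S$ by 1 and leaves $(P,Q)$ unchanged.}
\begin{center}
\renewcommand{\arraystretch}{1.25}\setlength{\tabcolsep}{5pt}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
Cost $c$&$\sigma$&$\mathsf q$&$\varrho$&$r$&$\mathsf q_2$\\ \hline
Definition&$S\log2$&$\log Q^2$&$\log g^2$&$\log q^2$&$\log|Q|_2^{-2}$\\
Triple $\widehat\gamma_c$&$(0,0,1)$&$(-1,0,1)$&$(0,1,1)$&$(-1,-1,0)$&$(0,1,1)$\\
Constant $M(c)$&$D$&$A+D$&$B+D$&$A-B$&$B+D$\\ \hline
\end{tabular}
\end{center}

\paragraph{\bf\em Distortion.}
The bottom row of $M_w$ is proportional to $(t_w,1)$, where $t_\emptyset=0$ and $t_{wa}=1/(1+2^{-a}t_w)$. Thus $t_w\in[1/2,1]$ for $w\ne\emptyset$, and
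\begin{equation}\label{dist}
\frac{|h_w'(x)|}{|I_w|}=\frac{1+t_w}{(1+t_wx)^2}\in[\tfrac12,2],\qquad|h_w''|\le2|h_w'|,\qquad|I_w|\asymp\frac{|\det M_w|}{\|M_w\|^2}.
\end{equation}
(For the last relation, the entries of $M_w$ are nonnegative and $h_w(1)\le1$.)

The first ratio is the density of $T^nx$ given $W_n=w$. So conditioning on past digits at most doubles the probability of an event on the next ones. In particular a digit equals $k$ with conditional probability at most $2^{-k}$, whence
\begin{equation}\label{mom}
\E[e^{\tau s(W_n)}]\le e^{O(\tau n)}\qquad\text{uniformly for }0\le\tau\le1/2.
\end{equation}
Integrating the same density over $[0,2^{-k}]$ gives, for $i\ge2$,
\begin{equation}\label{low}
\Pr[a_i\ge k\mid a_1,\dots,a_{i-1}]\ge\pi_k:=3/(2^{k+1}+1).
\end{equation}

\paragraph{\bf\em The three constants.}
Put $\alpha(w)=-\log|h_w'(0)|$ and $\sigma(w)=s(w)\log2$. For $h\in{\rm PGL}_2(\Q)$, let $m(h)$ be the dyadic valuation of the determinant of a primitive matrix of $h$. Then $m(hh')\le m(h)+m(h')$ and $m(h^{-1})=m(h)$. Also $m(w):=m(h_w)$ lies in $[0,s(w)]$.

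Chan \cite{chan} proves that $\psi(x)=[\log(4/3)(x+1)(x+2)]^{-1}$ is an ergodic invariant density for $T$. By \eqref{dist}, $\alpha(W_n)=\log|(T^n)'|+O(1)$. The theorems of Birkhoff and Kingman therefore give constants $A,D$ and $B\ge0$ such that
\begin{equation}\label{lln}
\frac{\alpha(W_n)}n\to A,\qquad\frac{\sigma(W_n)}n\to D,\qquad\frac{m(W_n)\log2}n\to B\qquad\text{in }L^1(\I).
\end{equation}
The sum $D=\log2\sum_{k\ge1}\int_0^{2^{-k}}\psi$ telescopes. Since $|T'(x)|=2^{-a}x^{-2}$, we have $A+D=-2\int\psi\log x\,dx$, which is integrated termwise. This gives the values in \cite{RVV},
$$D=\log2\,\frac{\log(3/2)}{\log(4/3)},\qquad A+D=\frac1{\log(4/3)}\Big[\frac{\pi^2}6+2\sum_{k\ge1}\frac{(-1)^k}{k^22^k}\Big],$$
so $D=0.9769\ldots$ and $A=1.6235\ldots$ Proposition \ref{const} will identify $B$ with the constant of \cite{RVV}.

\begin{proposition}\label{third}
One has $B\le D-\frac23\log2<0.52$. In particular $3B<A$.
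\end{proposition}

\begin{proof}
The only nonzero entry in the first row of $M_a$ lies in the second column. So each entry of $M_w$ is a sum of products $\prod_{i\in X}2^{a_i}$, where $X$ meets every pair $\{i,i+1\}$. Let $\mu_k$ be the largest number of disjoint such pairs whose two digits are at least $k$. Then
$$\sum_{i\in X}a_i=\sum_{k\ge1}\#\{i\in X:a_i\ge k\}\ge\mu_1+\mu_2+\mu_3,$$
and hence $m(w)\le s(w)-2(\mu_1+\mu_2+\mu_3)$.

By \eqref{low}, the indicators of $a_i\ge k$ $(i\ge2)$ stochastically dominate independent trials with success probability $\pi_k$. For such trials, maximal runs of at least $2j$ successes have frequency $(1-\pi_k)\pi_k^{2j}$. Summing over $j\ge1$ gives $\liminf\E[\mu_k]/n\ge\pi_k^2/(1+\pi_k)$. For $k=1,2,3$ these bounds add up to $\frac9{40}+\frac1{12}+\frac9{340}>\frac13$. \qed
\end{proof}

\paragraph{\bf\em Exponential moments.}
The usual block argument strengthens limits such as \eqref{lln}. We allow a dyadic parameter for later use.

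\begin{lemma}\label{block}
Let $Z(w,y)$ be defined for words $w$ and $y\in\P$, with
\begin{equation}\label{sub}
0\le Z(w,y)\ll|w|+s(w),\quad Z(ww',y)\le Z(w,y)+Z(w',h_w^{-1}y)+C
\end{equation}
for a constant $C\ge0$. Assume $\sup_y\E[Z(W_n,y)]=o(n)$. Then for each $\eps>0$ there is $\tau>0$ with $\sup_y\E[e^{\tau Z(W_n,y)}]\ll e^{\tau\eps n}$. Consequently $\sup_y\Pr[Z(W_n,y)>\eps n]\ll e^{-\eta n}$ for each $\eps>0$.
\end{lemma}

\begin{proof}
Fix $b$ so large that $Y=Z(W_b,y)+C$ has mean at most $\eps b/4$ for every $y$. By \eqref{mom}, $\E[e^{\tau Y}-1]=\tau\E[Y]+O_b(\tau^2)\le\tau\eps b/2$ for small $\tau$, uniformly in $y$. Cut $W_n$ into blocks of length $b$. Given the preceding blocks, each full block contributes a factor of mean at most $1+\tau\eps b$, by \eqref{dist}. The incomplete block contributes a bounded factor. The last assertion is Markov's inequality, applied with $\eps/2$. \qed
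\end{proof}

\section{The system with a dyadic component.}

We now introduce the extended system of \cite{RVV} and prove that its densities stay regular in the dyadic variable.

\paragraph{\bf\em The dyadic line.}
Represent $y\in\P$ by a primitive vector ${\bf y}$, and use the distance $|\det({\bf y},{\bf z})|_2$. For $l\ge1$ there are $3\cdot2^{l-1}$ balls of radius $2^{-l}$, one for each point of the projective line over $\Z/2^l\Z$. Let $\nu$ be the probability that gives them equal masses; it is the measure used in \cite{RVV}. A function has {\em level} $l$ if it is constant on these balls; level 0 means constant. Let $\Pi_l$ be the average over these balls, and put $\Delta_l=\Pi_l-\Pi_{l-1}$, $\Delta_0=\Pi_0$.

If $h$ has primitive matrix $M$, then $2^{-m(h)}\le|M{\bf y}|_2\le1$. Put
$$J_h(y)=2^{-m(h)}|M{\bf y}|_2^{-2},\qquad U_hf=J_h\cdot f\circ h.$$
The map $h$ multiplies the distance from $y$ to $z$ by $\sqrt{J_h(y)J_h(z)}\le2^{m(h)}$, so $J_h$ is its Jacobian for $\nu$. Moreover $J_h$ has level $m(h)$. Therefore:
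\begin{itemize}
\item $U_h$ is an isometry of $L^1(\nu)$, and has norm at most $2^{\theta m(h)}$ on $L^{1+\theta}(\nu)$;
\item if $f$ has level $l$, then $f\circ h$ and $U_hf$ have level $l+m(h)$.
\end{itemize}
We abbreviate $U_{h_w}$ to $U_w$. The group $\K={\rm PGL}_2(\Z_2)$ preserves $\nu$. Its normal subgroup $\K_l$ of matrices that are scalar modulo $2^l$ has index at most $8^l$, and fixes all functions of level $l$.

\paragraph{\bf\em Expressions of the costs.}
Let $h=h_w$ and let $x=p/q\in\I$ be reduced. A primitive integer matrix of $h$ with determinant $\pm2^m$ sends $(p,q)$ to $2^i(p',q')$, with $p',q'$ coprime. Then $|h'(x)|=2^m4^{-i}(q/q')^2$ and $J_h(x)=2^{-m}4^i$, so
\begin{equation}\label{prod}
(\den h(x))^{-2}=(\den x)^{-2}\,|h'(x)|\,J_h(x).
\end{equation}
Put $\beta(w,y)=-\log J_{h_w^{-1}}(y)$. For an input $x=p/q=h_w(0)$, write $\alpha=\alpha(w)$ and $\beta=\beta(w,x)=\log J_{h_w}(0)$. From $|h_w'(0)|=2^S/Q^2$, from \eqref{prod} at 0 and from $Q=gq$, we get
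\begin{equation}\label{costs}
\mathsf q=\alpha+\sigma,\quad r=\alpha-\beta,\quad\varrho=\beta+\sigma,\quad\mathsf q_2=\beta+\sigma-2\log|q|_2.
\end{equation}

\paragraph{\bf\em Density transformer.}
On $\I\times\P$, with the probability $\rho=dx\times\nu$, let $\und T(x,y)=(Tx,h_a^{-1}y)$, where $a$ is the first digit of $x$. Its density transformer $\HH$ is a positive contraction of $L^1(\rho)$, and
$$\HH^nF(x,\cdot)=\sum_{|w|=n}|h_w'(x)|\;U_w\big[F(h_wx,\cdot)\big].$$
The operators $\Pi_l,\Delta_l$ act on $y$ alone. For small $\theta>0$, put $\|F\|_\theta=\sup_x\|F(x,\cdot)\|_{L^{1+\theta}(\nu)}$. Let $F_k=\HH^k1$ be the density at time $k$. By \eqref{dist} and \eqref{mom},
\begin{equation}\label{triv}
\|\HH^nF\|_\theta\le2e^{O(\theta n)}\|F\|_\theta,\qquad|\partial_xF_k|\le2F_k,\qquad\nu[F_k(x,\cdot)]\le2,
\end{equation}
with an absolute constant in the exponent. The last bound gives $\Pi_lF_k\le3\cdot2^l$.

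\paragraph{\bf\em Congruent branches.}
Write $w\equiv_lw'$ when $h_{w'}h_w^{-1}\in\K_l$. The next lemma shows that such pairs are rare. The one after it shows that they control sums of the operators $U_w$.

\begin{lemma}\label{count}
Let $l\ge2$ and $\eps>0$. Among words of a given length with $1/L\le|I_w|<2/L$, the number of pairs $w\equiv_lw'$ is $\ll L^\eps(L+L^28^{-l})$.
\end{lemma}

\begin{proof}
The map $\gamma=h_{w'}h_w^{-1}$ has a primitive integer matrix $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ whose determinant is a power of 2 up to sign. Since $\gamma\in\K_l$, this determinant is odd and $2^l$ divides $b$, $c$, $a-d$. The determinant is thus $\pm1$ and congruent to $a^2$ modulo 4, so it equals 1.

We first count the pairs that give one $\gamma$. As $I_{w'}=\gamma I_w$, the word $w$ determines $w'$. For $x\in I_w$, \eqref{dist} gives $1/8\le|\gamma'(x)|\le8$, so $1/3\le|cx+d|\le3$. Now $x$ and $\gamma(x)$ lie in $\I$, and
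$$a=c\,\gamma(x)+\frac1{cx+d},\qquad ax+b=\gamma(x)(cx+d).$$
Hence $\|\gamma\|\le|c|+6$. The intervals $I_w$ have disjoint interiors and lie in $\{x\in\I:|cx+d|\le3\}$, which has length $\ll1/\|\gamma\|$. So $\gamma$ comes from $\ll L/\|\gamma\|$ pairs, and only matrices with $\|\gamma\|\ll L$ occur.

Next we count the $\gamma$ with $\|\gamma\|\le X$, as in \cite{SX}. Since $(a+d)^2-4=(a-d)^2+4bc$ is divisible by $4^l$, the trace is $\pm2$ modulo $4^{l-1}$. This leaves
$$\ll(X4^{-l}+1)(X2^{-l}+1)\ll X^28^{-l}+X$$
choices for $(a,d)$. If $ad\ne1$, the equation $bc=ad-1$ has $\ll X^\eps$ solutions. The case $ad=1$ gives $\ll X$ matrices in all. Summing $(L/X)X^\eps(X^28^{-l}+X)$ over the powers of two $X\ll L$ ends the proof. \qed
\end{proof}

\begin{lemma}\label{schur}
Let $f$ lie in the range $V_l$ of $\Delta_l$. For finitely many words with $m(w)\le m$ and any coefficients $z_w$,
$$\Big\|\sum_wz_wU_wf\Big\|_{L^2}^2\ll4^l\,2^m\,\|f\|_{L^2}^2\sum_{w\equiv_lw'}|z_wz_{w'}|.$$
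\end{lemma}

\begin{proof}
The group $\K$ has $l+1$ orbits on pairs of balls of radius $2^{-l}$, since it moves any pair to the balls around $0$ and $2^i$ for a unique $0\le i\le l$. So its representation on $V_0\oplus\dots\oplus V_l$ has a commutant of dimension $l+1$, and each summand is irreducible. As $\dim V_l\gg2^l$, Schur's relations give, for every $\phi\in L^2(\nu)$,
$$\sum_{k\in\K/\K_l}|\langle f\circ k,\phi\rangle|^2\le\frac{|\K/\K_l|}{\dim V_l}\,\|f\|_{L^2}^2\|\phi\|_{L^2}^2\ll4^l\,\|f\|_{L^2}^2\|\phi\|_{L^2}^2.$$

The set $\{h:m(h)\le m\}$ is a union of cosets $\K g_1,\dots,\K g_R$. Each is determined by the row lattice of a primitive matrix, which has index at most $2^m$ in $\Z_2^2$. There are $2^{i+1}-1$ lattices of index $2^i$, so $R\ll2^m$. Right multiplication by $\K$ permutes the cosets. Hence $\sum_jJ_{g_j}$ is $\K$-invariant, and equals its mean $R$ everywhere. Since $\langle U_{kg}f,\phi\rangle=\langle f\circ k,\phi\circ g^{-1}\rangle$, we obtain
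$$\sum_{j}\sum_{k\in\K/\K_l}|\langle U_{kg_j}f,\phi\rangle|^2\ll4^l\|f\|_{L^2}^2\sum_j\nu\big[|\phi|^2J_{g_j}\big]\ll4^l2^m\|f\|_{L^2}^2\|\phi\|_{L^2}^2.$$
Finally, $U_hf$ depends only on the coset $\K_lh$. Group the terms of $\sum z_w\langle U_wf,\phi\rangle$ by these cosets and apply Cauchy--Schwarz. \qed
\end{proof}

\paragraph{\bf\em Contraction and regularity.}
After $n$ steps $L$ is usually about $e^{An}$. The two terms of Lemma \ref{count} then balance at the level $l_n:=\lfloor An/\log8\rfloor$, where $A/\log8=0.78\ldots$

\begin{proposition}\label{contr}
There is $\eps_0\in(0,1/2)$ such that, for every small enough $\theta>0$,
$$\|\HH^n\Delta_lF\|_\theta\ll e^{-\eta n}\big(\|F\|_\theta+\|\partial_xF\|_\theta\big)$$
whenever $l\ge2$, $|l-l_n|\le\eps_0n$, and $F$ is a ${\mathcal C}^1$ map from $\I$ to $L^{1+\theta}(\nu)$.
\end{proposition}

\begin{proof}
Write $F(h_wx,\cdot)=F(0,\cdot)+\int_0^1{\bf1}_{t<h_wx}\,\partial_xF(t,\cdot)\,dt$. It then suffices to show that $\sum_{|w|=n}z_wU_w\Delta_l$ has norm $\ll e^{-\eta n}$ on $L^{1+\theta}(\nu)$, for all coefficients with $|z_w|\le2|I_w|$. Call $w$ {\em typical} if
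$$|\alpha(w)-An|+(m(w)\log2-Bn)^+\le\eps_0n.$$

Split the typical words into $O(n)$ classes $1/L\le|I_w|<2/L$. By Lemmas \ref{count} and \ref{schur}, the sum over one class has squared norm on $L^2$
$$\ll L^{\eps_0}e^{(B+\eps_0)n}\big(4^l/L+2^{-l}\big)\ll e^{(B-A/3+O(\eps_0))n}.$$
By Proposition \ref{third}, we can fix $\eps_0$ so that the exponent is negative. On $L^1$, the sum over all typical words has norm at most 4. By Riesz--Thorin, its norm on $L^{1+\theta}$ is $\ll e^{-\eta n}$.

By \eqref{lln} and Lemma \ref{block}, the other words have total probability $\ll e^{-\eta_0n}$, with $\eta_0>0$ independent of $\theta$. By Cauchy--Schwarz and \eqref{mom}, they contribute at most $4\,\E[{\bf1}_{\rm atypical}\,2^{\theta s(W_n)}]\ll e^{-\eta_0n/2+O(\theta n)}$. This is exponentially small for small $\theta$. \qed
\end{proof}

\begin{proposition}\label{reg}
For some $\theta>0$, and uniformly in $k$ and $j$,
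$$\|F_k\|_\theta\ll1,\qquad\|F_k-\Pi_jF_k\|_{L^1(\rho)}\ll e^{-\eta j}.$$
\end{proposition}

\begin{proof}
Fix $k$, and put $G_n=\HH^n\Pi_{l_n}F_{k-n}$ for $0\le n\le k$, so that $G_k=F_k$. For $n<k$, write $F=F_{k-n-1}$, $l=l_n$ and $l'=l_{n+1}\in\{l,l+1\}$. Then
$$G_{n+1}-G_n=\sum_{a\ge0}\HH^nR_a,\qquad R_a(x,\cdot)=|h_a'(x)|\,(U_a\Pi_{l'}-\Pi_lU_a)F(h_ax,\cdot).$$
By \eqref{triv}, $\|R_a\|_\theta+\|\partial_xR_a\|_\theta\ll2^{-a/2}\|F\|_\theta$. So the terms with $a>\eps_0n-1$ contribute $\ll e^{O(\theta n)}2^{-\eps_0n/2}\|F\|_\theta$. We fix $\theta$ so small that this decays exponentially and Proposition \ref{contr} holds.

Let $a\le\eps_0n-1$. Then $R_a$ has level $l+1+a$. If $\phi$ has level $l-a$, both $\phi$ and $\phi\circ h_a^{-1}$ have level $l$, and so
$$\langle U_a\Pi_{l'}f,\phi\rangle=\langle f,\phi\circ h_a^{-1}\rangle=\langle\Pi_lU_af,\phi\rangle.$$
Thus $\Pi_{l-a}R_a=0$, and $R_a$ is the sum of the $\Delta_iR_a$ with $l-a<i\le l+1+a$. Proposition \ref{contr} applies to each of these. We get $\|G_{n+1}-G_n\|_\theta\ll e^{-\eta n}\|F\|_\theta$, and by summation
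\begin{equation}\label{tele}
\|F_k-G_n\|_\theta\ll e^{-\eta n}\max_{i<k}\|F_i\|_\theta.
\end{equation}

Fix $n$ so large that the factor in front of the maximum, implied constant included, is at most $1/2$. By \eqref{triv}, $\|G_n\|_\theta$ is bounded independently of $k$, and $F_0,\dots,F_n$ have finite norms. The first claim follows by induction on $k$.

For the second, take $n=\min(k,\lfloor\kappa j\rfloor)$. Here $\kappa\in(0,1/2)$ is so small that \eqref{mom} gives $\Pr[s(W_n)>j/2]\ll e^{-\eta j}$. In the sum that defines $G_n$, the terms with $s(w)\le j/2$ have level $j$. The others have total $L^1$ norm $\ll e^{-\eta j}$. Finally, $F_k-G_n$ is either 0 or of norm $\ll e^{-\eta j}$, by \eqref{tele}. \qed
\end{proof}

By H\"older's inequality, every measurable set $Y\subset\I\times\P$ now satisfies
\begin{equation}\label{small}
\rho[{\bf1}_YF_k]+\rho[{\bf1}_Y\Pi_jF_k]\ll\rho(Y)^\eta.
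\end{equation}

\paragraph{\bf\em Deviations.}
We measure how far a word of length $n$ is from average behaviour by
$$\Xi(w,y)=|\alpha(w)-An|+|\beta(w,y)-Bn|+|\sigma(w)-Dn|.$$
This function satisfies \eqref{sub}, by the chain rule and \eqref{dist}. Put $\Xi_n(x,y)=\Xi(W_n,y)$.

\begin{proposition}\label{dev}
For each $\eps>0$ there is $\tau>0$ with $\rho[e^{\tau\Xi_n}]\ll e^{\tau\eps n}$. Moreover $\rho(\Xi_n>\eps n)\ll e^{-\eta n}$.
\end{proposition}

\begin{proof}
For $w=W_n$, let $M$ be a primitive matrix of $h_w$ and $M^*$ its adjugate. Then $\beta(w,y)=m(w)\log2+2\log|M^*{\bf y}|_2$. By \eqref{lln} and Lemma \ref{block}, it suffices to prove $\Pr[\,|M^*{\bf y}|_2\le2^{-i}]\ll2^{-\eta i}$, uniformly in $n$ and $y$.

Let $\mathcal O$ be the ball of radius $2^{-i}$ around $y$. Since $M\not\equiv0\bmod2$, the vector $M{\bf z}$ is primitive for a set of $z$ of measure at least $2/3$. Also $\det({\bf y},M{\bf z})=\det(M^*{\bf y},{\bf z})$. So our event forces $\nu(h_w^{-1}\mathcal O)\ge2/3$.

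The involution $\iota(y)=-1-y$ lies in $\K$ and satisfies $h_a^{-1}=\iota h_a\iota$. Hence $h_w^{-1}=\iota h_{\bar w}\iota$, where $\bar w$ is the reversed word. The last relation of \eqref{dist} then gives $|I_w|\asymp|I_{\bar w}|$. The probability of our event is thus
$$\ll\sum_{|w|=n}|I_{\bar w}|\,\nu(h_{\bar w}\iota\mathcal O)=\rho[{\bf1}_{\I\times\iota\mathcal O}F_n]\ll2^{-\eta i},$$
by \eqref{small}. \qed
\end{proof}

\section{Analysis on rational inputs}

We transfer Proposition \ref{dev} to the executions of the algorithm, identify the constants, and conclude.

\paragraph{\bf\em Following the fractions.}
A rational $x$ is viewed as the point $(x,x)$ of $\I\times\P$.

\begin{proposition}\label{rat}
Let $w$ be the full word of the input $x=p/q$. Then $\E_N[\Xi(w,x)]=o(\log N)$.
\end{proposition}

\begin{proof}
Fix $\eps\in(0,1/4)$, let $N$ be large, and put $n=\lfloor(\log N)^{1/5}\rfloor$ and $N_0=e^{n^2}$. Powers of $\log N$ are then absorbed by $e^{-\eta n}$. Let $\mathcal R$ be the set of rationals of $(0,1)$ with denominator in $[N_0,N]$. Let $\omega$ give mass $(\den x)^{-2}$ to each $x\in\mathcal R$.

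\smallskip
{\em Step 1: sampling.} Let $\phi\ge0$ have level $j=3n$ in $y$, and total variation $e^{O(n)}$ in $x$ for each $y$. We claim that
\begin{equation}\label{sample}
\omega[\phi]\ll(\rho[\phi]+e^{-n})\log N.
\end{equation}
Cut $\I$ into equal intervals of length $\delta\in[2^j/N_0,2^{j+1}/N_0]$. A {\em cell} is the product of such an interval and a ball of radius $2^{-j}$. For the fractions $p/q$ of a cell, $(p,q)$ lies in at most $2^j$ classes modulo $2^j$. If $X\ge N_0$, those with $X\le q<2X$ thus number at most
$$2^j(X2^{-j}+1)(2X\delta2^{-j}+1)\le6X^2\delta2^{-j}.$$
So $\omega({\rm cell})\ll\rho({\rm cell})\log N$. Replacing $\phi$ by its supremum on each cell adds at most $\delta e^{O(n)}\ll e^{-n}$ to $\rho[\phi]$. This proves \eqref{sample}.

\smallskip
{\em Step 2: two small functions.} Call $(x,y)$ {\em good} if $x$ has at least $n$ digits and $\Xi_n(x,y)\le\eps n$. Let $\mathcal B$ be the set of other points. Proposition \ref{dev} gives $\rho(\mathcal B)\ll e^{-\eta n}$. A good point has $s(W_n)\le2n$, which allows at most $8^n$ words. Hence ${\bf1}_{\mathcal B}$ has level $2n$ and variation $e^{O(n)}$.

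Let $\HH_*$ be $\HH$ restricted to the branches $a\le2n$, and put
$$\Phi_k=\Pi_nF_k,\qquad e_k=(\HH_*\Phi_k-\Phi_{k+1})^+.$$
We have $e_k\le|\HH(\Phi_k-F_k)|+|F_{k+1}-\Phi_{k+1}|$, so $\rho[e_k]\ll e^{-\eta n}$ by Proposition \ref{reg}. Also $\rho[{\bf1}_{\mathcal B}\Phi_k]\ll e^{-\eta n}$ by \eqref{small}. By \eqref{triv}, Step 1 applies to both functions. Thus, uniformly in $k$,
\begin{equation}\label{two}
\omega[e_k]+\omega[{\bf1}_{\mathcal B}\Phi_k]\ll e^{-\eta n}.
\end{equation}

{\em Step 3: induction on time.} Let $\omega_0=\omega$. To get $\omega_{k+1}$, restrict $\omega_k$ to good points, push it forward by $T$, and restrict to $\mathcal R$. By \eqref{prod}, this operation sends $\Phi_k\omega$ to a measure whose mass at $x\in\mathcal R$ is at most
$$\sum_{a\le2n}\frac{\Phi_k(h_ax,h_ax)}{(\den h_ax)^2}=\frac{\HH_*\Phi_k(x,x)}{(\den x)^2}\le\frac{(\Phi_{k+1}+e_k)(x,x)}{(\den x)^2}.$$
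The operation does not increase total mass, and $\Phi_0=1$. By induction, $\omega_k$ is at most $\Phi_k\omega$ plus a positive measure of mass at most $\sum_{i<k}\omega[e_i]$. Then \eqref{two} gives $\omega_k(\mathcal B)\ll(k+1)e^{-\eta n}$.

Call an input {\em exceptional} if its orbit meets $\mathcal B\cap\mathcal R$. Denominators never increase, so such an orbit stays in $\mathcal R$ until it first does so. By \eqref{worst}, this takes $O(\log N)$ steps. The exceptional inputs thus have $\omega$-mass $\sum_k\omega_k(\mathcal B)\ll e^{-\eta n}$. As $1/|\Omega_N|\ll q^{-2}$, their probability in $\Omega_N$ is also $\ll e^{-\eta n}$.

\smallskip
{\em Step 4: summation.} By \eqref{worst} and \eqref{sub}, $\Xi(w,x)\ll\log^2N$ for every input. So exceptional inputs contribute $o(1)$ to the mean. For any other input, cut off blocks of $n$ digits as long as the current denominator is at least $N_0$. Each block starts at a good point. By \eqref{worst}, the remaining word has length and digit sum $O(\log^2N_0)=O(n^4)$. Now \eqref{sub} gives
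$$\Xi(w,x)\le(\eps+O(1/n))K+O(n^4)\le3\eps\log N+o(\log N).$$
Since $\eps$ is arbitrary, the proof is complete. \qed
\end{proof}

\paragraph{\bf\em Identification of the constants.}
The next result serves only to express $A,B,D$ in the terms of \cite{RVV}. For real parameters, the operator written $\HH_{t,u,v,u}$ there is
$$\HH_{t,u,v}F(x,y)=\sum_{a\ge0}|h_a'(x)|^t\,J_{h_a}(y)^u\,2^{av}\,F(h_ax,h_ay).$$
Define $\lambda(t,u,v)=\limsup_n\rho[\HH_{t,u,v}^n1]^{1/n}$. On any space where the spectral properties stated in \cite{RVV} hold, $\rho[\HH_{t,u,v}^n1]$ is asymptotic, near $(1,1,0)$, to a nonzero constant times the $n$-th power of the dominant eigenvalue. So $\lambda$ is then that eigenvalue.

\begin{proposition}\label{const}
$(a)$ At $(1,1,0)$, the function $\lambda$ equals 1 and is differentiable, with gradient $\nabla\lambda=(-A,B,D)$.

$(b)$ The map $\und T$ has an invariant density $\Psi\in L^{1+\theta}(\rho)$. Any such density satisfies $\E_\Psi[2\log|y|_2]=B+D$, and the entropy $\E_\Psi[\log{\rm Jac}\,\und T]$ equals $A-B$.
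\end{proposition}

\begin{proof}
$(a)$ Put $\xi=(t-1,u-1,v)$. A change of variables and \eqref{dist} give
$$\rho[\HH_{t,u,v}^n1]\asymp\rho\big[e^{-(t-1)\alpha(W_n)+(u-1)\beta(W_n,y)+v\sigma(W_n)}\big].$$
The exponent is within $|\xi|\,\Xi_n$ of $n\langle\xi,(-A,B,D)\rangle$. Take $\eps,\tau$ as in Proposition \ref{dev}, and $|\xi|\le\tau$. Jensen's inequality gives $1/\rho[e^{-|\xi|\Xi_n}]\le\rho[e^{|\xi|\Xi_n}]\ll e^{\eps|\xi|n}$. Hence $|\log\lambda-\langle\xi,(-A,B,D)\rangle|\le\eps|\xi|$.

\smallskip
$(b)$ By Proposition \ref{reg}, the averages $\frac1n\sum_{k<n}F_k$ have a weak limit point in $L^{1+\theta}(\rho)$, which is an invariant density. For any such density, Proposition \ref{dev} and H\"older's inequality give $\E_\Psi[\Xi_n]=o(n)$. The Birkhoff sums of $\log|T'|$, $\beta(W_1,y)$ and $\sigma(W_1)$ are $\alpha(W_n)+O(1)$, $\beta(W_n,y)$ and $\sigma(W_n)$. So these three functions have means $A$, $B$ and $D$. It remains to note that $\log{\rm Jac}\,\und T=\log|T'|-\beta(W_1,y)$, and that
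$$\beta(W_1,y)+\sigma(W_1)=2\log|y|_2+\chi\circ\und T-\chi,\qquad\chi(x,y):=2\log\max(1,|y|_2).$$
All these functions are $\Psi$-integrable, again by H\"older's inequality. \qed
\end{proof}

\paragraph{\bf\em Final result.}

\begin{theorem}\label{main}
Let $H=A-B$ be the entropy of the extended system. The mean values on $\Omega_N$ of $K$ and of the costs $c\in\{\sigma,\mathsf q,\varrho,r,\mathsf q_2\}$ are $\Theta(\log N)$, and
$$\E_N[K]\sim\frac2H\log N,\qquad\E_N[c]\sim M(c)\,\E_N[K].$$
The constants $M(c)$ are those of the table in Section 2, and
$$H=-\langle\nabla\lambda,(1,1,0)\rangle,\qquad M(c)=\langle\nabla\lambda,\widehat\gamma_c\rangle.$$
Moreover, $\E_N|K-\frac2H\log N|$ and $\E_N|c-M(c)K|$ are $o(\log N)$.
\end{theorem}

\begin{proof}
As $|\Omega_N|\gg N^2$, each of the events $2^i\mid q$ and $q\le2^{-i}N$ has probability $\ll2^{-i}$. So $\E_N\big|\log|q|_2\big|$ and $\E_N|r-2\log N|$ are bounded. Then \eqref{costs} and Proposition \ref{rat} give $\E_N|c-M(c)K|=o(\log N)$ for the five costs. For $c=r$ this yields $\E_N|2\log N-HK|=o(\log N)$. All the constants are positive, since $D>0$ and $0\le3B<A$. Their descriptions come from Proposition \ref{const}. \qed
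\end{proof}

\paragraph{\bf\em About the eigenvalue and the entropy.}
We defined $\lambda$ as a growth rate because the spectral gap of \cite[Proposition 4]{RVV} cannot hold for the norm printed there. That norm integrates over $y$ the ${\mathcal C}^1$ norm in $x$, with a weight which is at least 1 and equals 1 on $\Z_2$. Take two points of $\Z_2$ in different ${\rm PGL}_2(\mathbb Q)$-orbits, and small balls $\mathcal O,\mathcal O'$ of equal radius around them. The function $F=({\bf1}_{\mathcal O}-{\bf1}_{\mathcal O'})/\nu(\mathcal O)$ has mean 0 and norm 2. For any finite set of words, the sets $h_w^{-1}\mathcal O$ are disjoint from the sets $h_{w'}^{-1}\mathcal O'$ once the radius is small. So for fixed $n$, $\|\HH^nF\|_{L^1(\rho)}\to2$ as the radius tends to 0. Every power of $\HH$ thus has norm at least 1 on functions of mean 0.

Likewise, when $B>0$ the entropy $A-B$ cannot be the Kolmogorov--Sinai entropy of $\und T$, which is at least the entropy $A$ of its factor $T$. It is Rokhlin's integral of the logarithm of the Jacobian, as in Proposition \ref{const}. Neither point affects the asymptotic estimates.

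\paragraph{\bf\em Conclusions and open question.}
The average behaviour of the {\em CL} algorithm follows from the inequality $3B<A$ and a count of congruent branches. The proof gives the bounds $1.10<H<1.63$. The conjecture $D-B=\log2$ of \cite{RVV}, which would give $H=1.3397\ldots$, is not settled by this argument.

\begin{thebibliography}{99}

\bibitem{BQ} Yves Benoist and Jean-Fran\c{c}ois Quint. On the regularity of stationary measures. Israel J. Math., vol. 226, pp. 1--14, 2018.

\bibitem{Bo} Jean Bourgain. Finitely supported measures on $SL_2(\mathbb R)$ which are absolutely continuous at infinity. Geometric Aspects of Functional Analysis, Lecture Notes in Math. 2050, pp. 133--141, 2012.

\bibitem{chan} Hei-Chi Chan. The asymptotic growth rate of random Fibonacci type sequences. Fibonacci Quarterly, vol. 43, pp. 243--255, 2005.

\bibitem{Ga} Alex Gamburd. On the spectral gap for infinite index ``congruence'' subgroups of $SL_2(\mathbb Z)$. Israel J. Math., vol. 127, pp. 157--200, 2002.

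\bibitem{gosper} Bill Gosper. Continued fraction arithmetic. Unpublished manuscript, ca. 1978.

\bibitem{Le} F\'elix Lequen. Absolutely continuous Furstenberg measures for finitely-supported random walks. arXiv:2205.11138, 2022.

\bibitem{RVV} Pablo Rotondo, Brigitte Vall\'ee and Alfredo Viola. Analysis of the Continued Logarithm Algorithm. LATIN 2018; arXiv:1801.10139.

\bibitem{SX} Peter Sarnak and Xiaoxi Xue. Bounds for multiplicities of automorphic representations. Duke Math. J., vol. 64, pp. 207--227, 1991.

\bibitem{shallit} Jeffrey Shallit. Length of the continued logarithm algorithm on rational inputs. arXiv:1606.03881, 2016.

\bibitem{Tao} Terence Tao. Almost all orbits of the Collatz map attain almost bounded values. Forum of Mathematics, Pi, vol. 10, e12, 2022.

\end{thebibliography}
\end{document}
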